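\documentclass[11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\WW}{\mathcal{W}}

\begin{document}

\title{Stability of nonlinear force-free fields without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Magnetic helicity explains the stability of Taylor states, the least energy solutions of $\nabla\times U=fU$ with a constant factor. The Casimirs used for a non-constant factor require flux surfaces, and an arbitrarily small three-dimensional disturbance can destroy these surfaces.

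We show that the energy barrier survives their destruction. In a toroidal shell we introduce a family of Casimirs, the \emph{least fluxes}, which are defined for every smooth magnetic field. We prove that they are continuous in the energy norm at every sheared field, among fields with a positive toroidal component. Together with helicity, they extend Woltjer's principle to nonlinear force-free fields and yield Lyapunov stability in the energy norm for smooth solutions of ideal and non-resistive MHD. The disturbance needs no symmetry, no flux surfaces, and no topological equivalence with the equilibrium. The result applies when the oscillation of $f$ is small relative to the magnetic shear, and with no smallness to a class of planar fields that includes the force-free Harris sheet. The main tool is the graph selector of symplectic topology.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

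The equations of ideal ($\nu=0$) and non-resistive ($\nu>0$) magnetohydrodynamics (MHD) are
\begin{equation}\label{mhd}
\begin{aligned}
u_t+u\cdot\nabla u+\nabla \Pi&=B\cdot\nabla B+\nu\Delta u,\\
B_t&=\nabla\times(u\times B),\\
\nabla\cdot u=\nabla\cdot B&=0.
\end{aligned}
\end{equation}
We pose them in a bounded domain $\Omega$ with $u\cdot n=B\cdot n=0$ on $\partial\Omega$, and with $u=0$ on $\partial\Omega$ if $\nu>0$. We write $\|\cdot\|$ for the norm of $L^2(\Omega)$, $E[B]=\frac12\|B\|^2$, and $L^2_\sigma$ for the space of square integrable solenoidal fields tangent to $\partial\Omega$. A smooth field always means an element of $L^2_\sigma$ that is smooth up to the boundary. Only the following properties of \eqref{mhd} will be used.

\begin{defn}
A \emph{frozen-field motion} on $[0,T)$, $T\le\infty$, is a pair of smooth time-dependent fields $(u,B)$ that satisfies $B_t=\nabla\times(u\times B)$ and $E[u(t)]+E[B(t)]\le E[u_0]+E[B_0]$.
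\end{defn}

Every smooth solution of \eqref{mhd} is a frozen-field motion. Among the steady states $(0,U)$ are the \emph{force-free fields}
\begin{equation}\label{ff}
\nabla\times U=fU,\qquad \nabla\cdot U=0\quad\text{in }\Omega,\qquad U\cdot n=0\quad\text{on }\partial\Omega.
\end{equation}
They are called \emph{linear} if $f$ is constant and \emph{nonlinear} otherwise. This paper concerns the stability of nonlinear force-free fields under fully three-dimensional disturbances.

\subsection{Taylor states}

Woltjer \cite{W58} observed that minimizers of the energy at fixed magnetic helicity are linear force-free fields. Every closed flux tube carries a conserved helicity of its own \cite{Mof69}. Taylor \cite{Tay74} argued that these sub-helicities are too fragile to matter, so that a plasma relaxes to a minimizer of Woltjer's problem, a \emph{Taylor state}. Faraco and Lindberg \cite{FL20} proved that the total helicity is conserved in the ideal limit, and Abe \cite[Theorem 1.1]{Abe} deduced the stability of the set of Taylor states in the energy norm.

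Numerical relaxation of braided fields, however, can end in nonlinear force-free fields \cite{YHW,PCRH}. Abe \cite[Theorem 1.4]{Abe} proved that one such field, that of Chandrasekhar, is stable under axisymmetric disturbances. He used generalized helicities, which are built from the axisymmetric flux function. He also pointed out that no extension of Woltjer's principle to nonlinear force-free fields by means of sub-helicities was known \cite[Section 1.2]{Abe}.

There is a clear obstacle. Without symmetry there is no flux function, and a $C^1$-small perturbation of a twist map can destroy its invariant circles \cite{Tak,Her}. If the field lines are ergodic, every sub-helicity is a multiple of the total one. Moreover, sufficiently differentiable Casimirs are functions of helicity \cite{EPT,Kud}. One could therefore expect that an arbitrarily small change of the initial field allows ideal motions to release all the energy in excess of the Taylor state. We show that this is false.

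\subsection{Sheared fields and least fluxes}

Let $\Omega$ be a \emph{toroidal shell}. By this we mean a smooth domain in $\R^3$, or in a quotient of $\R^3$ by translations, whose closure has positively oriented coordinates
\[
(x,y,s)\in M=\T^2\times[0,1],\qquad \T=\R/\Z .
\]
Examples are the hollow torus, the periodic coaxial cylinder, and the periodic slab. We call $\{s=0\}$ and $\{s=1\}$ the walls. We write $\dd X=\dd x\,\dd y\,\dd s$ and $\dd V=J\,\dd X$. A vector field $B$ is identified with its flux form
\[
\beta=B^x\,\dd y\wedge \dd s+B^y\,\dd s\wedge \dd x+B^s\,\dd x\wedge \dd y,\qquad (B^x,B^y,B^s)=J\,(B\cdot\nabla x,\,B\cdot\nabla y,\,B\cdot\nabla s).
\]
It belongs to $L^2_\sigma$ when $\dd\beta=0$ and $B^s=0$ on the walls. Its two fluxes and its helicity are
\begin{equation}\label{hel}
\Phi[B]=\int_M(B^x,B^y)\,\dd X,\qquad \HH[B]=\int_M\Big(B^x\int_0^sB^y\,\dd s'-B^y\int_0^sB^x\,\dd s'\Big)\dd X .
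\end{equation}

\begin{defn}
A smooth field $U$ is \emph{sheared} if the coordinates can be chosen so that
\[
(U^x,U^y,U^s)=(\iota(s),1,0),\qquad \omega:=\min\iota'>0 .
\]
With these coordinates fixed, a smooth field $B$ is \emph{braided} if $B^y>0$ on $\overline\Omega$.
\end{defn}

The function $\iota$ is the rotational transform. The value $U^y=1$ is a normalization of the amplitude, and the case $\iota'<0$ reduces to $\iota'>0$ by a reflection of $\Omega$. If a sheared field is force-free, then $U\cdot\nabla f=0$, and $f=f(s)$ because the tori with irrational $\iota$ are dense. Every smooth field close to $U$ in the supremum norm is braided. A braided field need not have any flux surface inside $\Omega$.

Let $\mathcal D$ be the group of diffeomorphisms of $\overline\Omega$ isotopic to the identity. For $\varphi\in\mathcal D$, let $\varphi_*B$ be the field with the flux form $\varphi_*\beta$. For $\rho\in\R$ we set
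\begin{equation}\label{least}
F_\rho[B]=\int_M(B^x-\rho B^y)_+\,\dd X,\qquad \WW_\rho[B]=\inf_{\varphi\in\mathcal D}F_\rho[\varphi_*B],
\end{equation}
and call $\WW_\rho$ the \emph{least flux} of slope $\rho$. The integral $F_\rho$ is the average one-way flux through the surfaces $x-\rho y=\text{const}$. By definition, $\WW_\rho$ is a Casimir on the set of all smooth fields.

\subsection{The main result}

The first theorem states that the least fluxes are robust.

\begin{thm}[Continuity of least fluxes]\label{T1}
Let $U$ be a sheared field. Then $\WW_{\iota(r)}[U]=F_{\iota(r)}[U]=\int_r^1(\iota(s)-\iota(r))\,\dd s$ for $0<r<1$. There exists $C>0$ such that every braided field $B$ satisfies
\[
\int_0^1\big|\WW_{\iota(r)}[B]-\WW_{\iota(r)}[U]\big|\,\dd r\le C\|B-U\| .
\]
\end{thm}

The function $\rho\mapsto\WW_\rho[U]$ is, up to an affine function, the Legendre transform of $\int_0^s\iota$. It therefore determines the profile $\iota$, which is also what the generalized helicities of an axisymmetric field record.

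To state the stability criterion, we set
\[
\Lambda=\max_{\overline\Omega}\ \max_{\rho\in\iota([0,1])}J\,|\nabla x-\rho\nabla y|^2,\qquad
\kappa(\lambda)=\sup\big\{\lambda\HH[b]\ \big|\ b\in L^2_\sigma,\ \Phi[b]=0,\ \|b\|=1\big\}.
\]
We assume that
\begin{equation}\label{cond}
\kappa(\lambda)+\frac{2\Lambda}{\omega}\,(\max f-\lambda)<1\qquad\text{for some }\lambda\le\min f .
\end{equation}
For $f\equiv\lambda$ this is the usual condition $\kappa(\lambda)<1$ for a strict Taylor state. In general it allows any profile $f(s)$ whose oscillation is small relative to the shear.

\begin{thm}[Woltjer's principle for nonlinear force-free fields]\label{T2}
Let $U$ be a sheared force-free field satisfying \eqref{cond}. Then $U$ is the unique minimizer of $E$ among all smooth fields $B$ such that
\[
\Phi[B]=\Phi[U],\qquad \HH[B]=\HH[U],\qquad \WW_\rho[B]\ge\WW_\rho[U]\quad\text{for all }\rho .
\]
\end{thm}

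\begin{thm}[Stability of nonlinear force-free fields]\label{T3}
Let $U$ be a sheared force-free field satisfying \eqref{cond}. There exists $C>0$ such that every frozen-field motion on $[0,T)$ with a braided initial field $B_0$ satisfies
\begin{equation}\label{main}
\|u(t)\|^2+\|B(t)-U\|^2\le C\big(\|u_0\|^2+\|B_0-U\|+\|B_0-U\|^2\big),\qquad 0\le t<T .
\end{equation}
In particular, \eqref{main} holds for smooth solutions of \eqref{mhd} up to their maximal time of existence, with $C$ independent of $\nu\ge0$.
\end{thm}

The field $B(t)$ is not assumed to remain braided for $t>0$. For planar fields, the factor may vary by an arbitrary amount.

\begin{thm}[Stability of planar force-free fields]\label{T4}
Let $\Omega=\T^2\times(0,1)$ be the flat slab with Cartesian coordinates $(x,y,s)$. Let
\[
U=(\sin\vartheta(s),\cos\vartheta(s),0),\qquad f=\vartheta',
\]
where $\vartheta\in C^\infty[0,1]$, $\vartheta'>0$, and $|\vartheta|<\pi/2$. For every $\varepsilon>0$ there exists $\delta>0$ such that every frozen-field motion with $B_0^y>0$ and $\|u_0\|+\|B_0-U\|\le\delta$ satisfies $\|u(t)\|+\|B(t)-U\|\le\varepsilon$ for $0\le t<T$.
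\end{thm}

\begin{rem}[Examples]
Theorem \ref{T4} covers the force-free Harris sheet \cite{HN}, $\sin\vartheta=\tanh((s-\frac12)/\ell)$, for every thickness $\ell>0$. In Appendix A we show that \eqref{cond} holds for axisymmetric fields in a hollow torus in $\R^3$ whose factor is a small multiple of an arbitrary smooth function of the flux. No symmetry of $U$ or $\Omega$ is used in Theorems \ref{T1}--\ref{T3}.
\end{rem}

\begin{rem}[No relaxation to Taylor states]
A nonlinear force-free field has positive $L^2$-distance from the set of all linear ones. Indeed, if $\nabla\times V_n=c_nV_n$ and $V_n\to U$, then testing against a compactly supported field shows that $c_n$ converges and that $f$ is constant. Hence no motion in Theorems \ref{T3} and \ref{T4} with a small initial disturbance approaches a Taylor state, however chaotic the field lines of $B_0$ are.
\end{rem}

\begin{rem}[Global-in-time motions]
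If the first equation of \eqref{mhd} is projected onto a finite-dimensional space of smooth velocity fields and the second is kept exact, the energy bound gives global frozen-field motions. Their weak-star limits in $L^\infty_tL^2_x$ satisfy \eqref{main} for a.e.\ $t>0$ by lower semicontinuity. The bound on $B$, without the velocity terms, also holds for smooth solutions of any relaxation model that transports $B$ and decreases $E[B]$, such as those in \cite{Mof85,BFV}.
\end{rem}

\begin{rem}[What is not proved]
We do not treat solid tori, whose magnetic axis requires a further idea, and we do not know whether the condition $B_0^y>0$ can be removed. Our results concern motions that freeze the field. Unlike \cite{Abe}, we make no claim about limits of resistive Leray--Hopf solutions, in which reconnection may change the least fluxes.
\end{rem}

\subsection{Stability: flux surfaces and topology}

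The variational principle of Kruskal and Kulsrud \cite{KK} and the energy principle of Bernstein et al.\ \cite{BFKK} compare an equilibrium with fields of the same topology. Bhattacharjee and Dewar \cite{BD} added weighted helicities to Woltjer's constraint, which presupposes flux surfaces. The Energy-Casimir method \cite{HMRW,VMI,Abe} admits general disturbances within a symmetry class. Non-symmetric equilibria with nested tori have recently been constructed \cite{GLT,Lan}, and some explicit non-symmetric force-free fields are reported to be minimizers in Woltjer's problem \cite{SBKB}.

Several topological quantities other than helicity obstruct relaxation. Freedman and He \cite{FH} bounded the energy from below by the asymptotic crossing number, and estimated this number for knotted and linked invariant tubes. Gambaudo and Ghys \cite{GG} constructed invariants of area-preserving maps from the braiding of trajectories. Yeates, Hornig, and Wilmot-Smith \cite{YHW} used a topological degree to interpret their simulations. To our knowledge, none of these invariants has given a lower bound that is sharp at a nonlinear force-free field and persists when its flux surfaces are lost.

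The closest idea to Theorem \ref{T1} comes from symplectic topology. Viterbo's homogenized Hamiltonian \cite{Vit23,MVZ} extends the action function of an integrable twist map to all Hamiltonian maps, and it is invariant under conjugation and continuous in the Hofer metric. We use the generating function theory \cite{Sik,Cha,Vit92,The} that underlies it. Homogenization does not apply directly, since $B(t)$ need not be transverse to the sections $y=\text{const}$ and the disturbance is small only in $L^2$.

\subsection{Ideas and main ingredients}

The proof has two parts.

\subsubsection{Rigidity of annuli}
Let $\rho=0$ for simplicity. We have to bound from below the one-way flux of $B$ through an arbitrary annulus isotopic to $\{x=0\}$. If the torus $\{s=r\}$ is invariant, the flux in the region $\{s>r\}$ is such a bound. If the torus leaks, the annulus can follow the escaping field lines for a long time, and a homological argument loses this bound entirely. The topology of the annulus has to be used.

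We first replace the annulus by a loop of embedded arcs in the sections $y=\text{const}$, with an arbitrarily small increase of flux. The graph selector then chooses, among the many points at which each arc crosses $s=r$, one whose action varies continuously. Following this action around the loop shows that the bound fails by at most the flux through the single torus $\{s=r\}$, whatever the shape of the annulus.

\subsubsection{A convex calibration}
The functional $F_{\iota(r)}$ is convex and piecewise linear, and at $U$ its integrand has a corner only on the torus $s=r$. Because of the shear, averaging over $r$ smooths the corner and leaves a quadratic remainder. The force-free equation says that $U$ is a critical point of
\[
E-\frac\lambda2\HH-\int_0^1(f(r)-\lambda)F_{\iota(r)}\,\dd r
\]
at fixed fluxes, and \eqref{cond} makes it the global minimum. We choose $\lambda\le\min f$ so that the weight $f-\lambda$ is non-negative. Then only lower bounds for $F_\rho$ are needed, and the first part provides them.

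\subsection{Organization of the study}

Section 2 records the invariance of the Casimirs. Section 3 proves the flux bound for annuli. Section 4 deduces Theorem \ref{T1}. Section 5 proves a coercivity estimate and Theorem \ref{T2}. Section 6 proves Theorems \ref{T3} and \ref{T4}. Appendix A constructs examples in hollow tori.

\section{Casimirs}

We check that the quantities \eqref{hel} and \eqref{least} are conserved. The formulas \eqref{hel} show that $\Phi$ is a bounded linear map and $\HH$ is a bounded quadratic form on $L^2_\sigma$.

\begin{prop}\label{inv}
For a smooth field $B$ and $\varphi\in\mathcal D$,
\[
\Phi[\varphi_*B]=\Phi[B],\qquad \HH[\varphi_*B]=\HH[B],\qquad \WW_\rho[\varphi_*B]=\WW_\rho[B].
\]
In particular, these quantities are constant along every frozen-field motion. Moreover, $\HH[B]=\int_MA\wedge\beta$ for every $1$-form $A$ with $\dd A=\beta$ whose restriction to $\{s=0\}$ is exact.
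\end{prop}

\begin{proof}
Since $\beta$ is closed and its restriction to the walls vanishes,
\begin{equation}\label{gauge}
\int_M\dd\chi\wedge\beta=0\qquad\text{for all }\chi\in C^\infty(M).
\end{equation}
We have $\Phi[B]=(\int\dd x\wedge\beta,\int\dd y\wedge\beta)$. The forms $\varphi^*\dd x-\dd x$ and $\varphi^*\dd y-\dd y$ are exact, so $\Phi$ is invariant.

The form $A_0=(\int_0^sB^y\,\dd s')\,\dd x-(\int_0^sB^x\,\dd s')\,\dd y$ satisfies $\dd A_0=\beta$, vanishes on $\{s=0\}$, and gives $\HH[B]=\int A_0\wedge\beta$. For $A$ as in the statement, $A-A_0$ is exact, and \eqref{gauge} proves the last assertion. Applying it to the primitive $\varphi_*A_0$ of $\varphi_*\beta$ proves the invariance of $\HH$. The invariance of $\WW_\rho$ holds because $\mathcal D$ is a group.

Finally, the induction equation means that $B(t)=(\varphi_t)_*B_0$ for the flow $\varphi_t\in\mathcal D$ of $u$.
\end{proof}

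\section{Flux through annuli}

We bound from below the flux through an arbitrarily deformed annulus. Throughout this section, $q$ is a positive integer and
\[
\hat M=\R\times(\R/q\Z)\times[0,1]\ni(x,y,s).
\]
Let $\beta=B^x\dd y\wedge\dd s+B^y\dd s\wedge\dd x+B^s\dd x\wedge\dd y$ be a smooth closed form on $\hat M$ that is $1$-periodic in $x$, with $B^y>0$ everywhere and $B^s=0$ on the walls. We set
\[
p(x,y,s)=\int_0^xB^y(x',y,s)\,\dd x',\qquad h(x,y,s)=\int_s^1(B^x+\partial_yp)(x,y,s')\,\dd s'.
\]
The equation $\dd\beta=0$ gives $\partial_xh=B^s$. Hence
\begin{equation}\label{darboux}
\beta=-\dd p\wedge\dd s+\dd h\wedge\dd y,\qquad h=0\ \text{ on }\{s=1\}.
\end{equation}
In particular, $\beta$ is exact. For each $y$, the map $(x,s)\mapsto(p,s)$ is a diffeomorphism of $\R\times[0,1]$ that fixes the segment $\{x=0\}$ pointwise. We call the sets $y=\text{const}$ \emph{slices} and measure area in a slice by $B^y\dd x\,\dd s$.

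\subsection{Sweeps}

An \emph{admissible arc} is a smooth embedded arc in $\R\times[0,1]$ that joins $(0,0)$ to $(0,1)$, meets the boundary only at its ends, and coincides with $\{0\}\times[0,1]$ near its ends. A \emph{family} of admissible arcs is a smooth map $(\tau,z)\mapsto(x(\tau,z),s(\tau,z))$, with $\tau$ in a compact interval and $z\in[0,1]$, that embeds $[0,1]$ as an admissible arc for each $\tau$ and equals $(0,z)$ for $z$ near $0$ and $1$.

\begin{defn}
A \emph{sweep} $\Gamma$ is a closed chain of finitely many smooth maps
\[
\Gamma(\tau,z)=(x(\tau,z),\,y(\tau),\,s(\tau,z))\in\hat M,\qquad y'(\tau)\ge0,
\]
where $(x,s)$ is a family of admissible arcs. Each map starts with the arc at which the preceding one ends, and $y$ runs once around $\R/q\Z$ along the chain. We write $\int_\Gamma\beta$, $\int_\Gamma\beta_+$, and $\int_\Gamma|\beta|$ for the integrals of $\beta(\Gamma_\tau,\Gamma_z)$, of its positive part, and of its absolute value with respect to $\dd\tau\,\dd z$.
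\end{defn}

A sweep need not be embedded. The proof of the next proposition is a version, with control of the flux, of the classical normalization of a surface with respect to a foliation \cite{Rou}.

\begin{prop}\label{straight}
Let $\Sigma$ be the image of an annulus $\{x=\xi\}$ under a diffeomorphism of $\hat M$ isotopic to the identity. For every $\varepsilon>0$ there exists a sweep $\Gamma$ such that
\[
\int_\Gamma|\beta|\le\int_\Sigma|\beta|+\varepsilon .
\]
\end{prop}

\begin{proof}
\emph{Step 1: the walls.} The surface $\Sigma$ meets the wall $\{s=0\}$ transversally in a simple closed curve homotopic to the circle $\{x=0\}$. Let $k_t$, $0\le t\le1$, be a compactly supported isotopy of this wall with $k_0=\mathrm{id}$ such that $k_1$ carries the curve to $\{x=0\}$. Let $\chi:[0,\infty)\to[0,1]$ be smooth, equal to $1$ near $0$, and equal to $0$ on $[1,\infty)$. We apply to $\Sigma$ the diffeomorphism $(x,y,s)\mapsto(k_{\chi(s/\eta)}(x,y),s)$.

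In the collar $s\le\eta$, we parametrize the new surface by a parameter along the boundary curve and by $s$. The first tangent vector is bounded and has no $s$-component. The second has $s$-component $1$ and other components $O(1/\eta)$. Since $B^s=O(\eta)$ in the collar, $\beta$ is bounded on this pair of vectors. Thus the flux in the collar is $O(\eta)$.

Near the wall the new surface is a graph $x=g(y,s)$ with $g=O(s)$. Cutting off $g$ in a thinner collar changes the flux by an arbitrarily small amount. We do the same at the other wall. After a further $C^1$-small perturbation away from the walls, we may assume the following: $\Sigma$ coincides with $\{x=0\}$ near the walls, and $y|_\Sigma$ is a Morse function with distinct critical values. All these changes increase $\int_\Sigma|\beta|$ by less than $\varepsilon/2$.

\emph{Step 2: the level sets.} Each slice meets $\partial\Sigma$ in exactly two points. They belong to the same component $K_y$ of the level set, because all other vertices of the level set have even degree. If $K_y$ contains no critical point, it is an admissible arc and depends smoothly on $y$.

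Let $y_1,\dots,y_m$ be the remaining values. The set $K_{y_i}$ contains exactly one critical point, a saddle. Two of the four branches at the saddle lead to the walls, and the other two form a simple loop $\gamma_i$. This loop bounds a disk $\Delta_i$ in its slice. It is therefore null-homotopic in $\hat M$. Since $\pi_1(\Sigma)\to\pi_1(\hat M)$ is injective, it also bounds a disk $D_i\subset\Sigma$. The form $\beta$ is exact and does not vanish on the slice, so
\begin{equation}\label{disk}
\operatorname{area}(\Delta_i)=\Big|\int_{\Delta_i}\beta\Big|=\Big|\int_{D_i}\beta\Big|\le\int_{D_i}|\beta| .
\end{equation}
For $y\ne y_i$, the set $K_y$ is connected, reaches $\partial\Sigma$, and misses $\gamma_i$. Hence it misses $D_i$. In particular $\gamma_j\cap D_i=\emptyset$ for $j\ne i$, and the disks $D_i$ are pairwise disjoint.

\emph{Step 3: the sweep.} Let $\eta>0$ be small. For $y$ outside the intervals $(y_i-\eta,y_i+\eta)$ we use the arcs $K_y$. They cover a part of $\Sigma\setminus\bigcup_i D_i$ once.

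To cross $y_i$, we translate $K_{y_i-\eta}$ in the $y$-direction to the slice $y_i$, deform it in this slice to the translate of $K_{y_i+\eta}$, and translate again. The lengths of these arcs are bounded, so the two translations contribute $O(\eta)$ to the flux. It remains to choose the deformation.

The two branches that reach the walls lie outside $\Delta_i$. Fix a small disk $N$ about the saddle in the slice. Near the saddle, $\Sigma$ is the graph over the slice of a function with a non-degenerate saddle point. Hence the two nearby level sets are the two resolutions of the crossing in $N$, and outside $N$ they converge smoothly to the branches as $\eta\to0$. After isotopies that sweep an area $o(1)$, both arcs follow the branches outside $N$. One of them runs along $\gamma_i\setminus N$ and the other does not. They then coincide except for two subarcs, which bound a disk contained in $\Delta_i\cup N$ whose interior meets neither arc. Pushing one subarc monotonically across this disk sweeps each of its points once.

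The total flux used to cross $y_i$ is thus at most $\operatorname{area}(\Delta_i)+\operatorname{area}(N)+o(1)$. We choose the disks $N$ and then $\eta$ small, and conclude by \eqref{disk}.
\end{proof}

\subsection{The graph selector}

We recall the facts that we need on generating functions. Let $S^1$ be a circle with coordinate $s$, and let $L\subset T^*S^1$ be a closed curve that is Hamiltonian isotopic to the zero section. Let $a:L\to\R$ be a primitive of $p\,\dd s$. A \emph{generating function} of $(L,a)$ is a smooth function $S(s,\xi)$ on $S^1\times\R^N$ with the following properties. Outside a compact set, it is a non-degenerate quadratic form $Q(\xi)$ plus a constant. Zero is a regular value of $\partial_\xi S$. The map $(s,\xi)\mapsto(s,\partial_sS)$ is a diffeomorphism from $\{\partial_\xi S=0\}$ onto $L$, under which $S$ corresponds to $a$.

\begin{itemize}
\item[(G1)] Generating functions exist. Along a Hamiltonian isotopy they can be chosen to depend smoothly on the parameter, with fixed $Q$ (Sikorav \cite{Sik}, Chaperon \cite{Cha}).
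\item[(G2)] Two generating functions of $(L,a)$ agree after adding non-degenerate quadratic forms in new variables and composing with a fiber-preserving diffeomorphism (Viterbo \cite{Vit92}, Th\'eret \cite{The}).
\end{itemize}

Fix $r\in S^1$. For large $R$, the relative homology of the pair $(\{S(r,\cdot)\le R\},\{S(r,\cdot)\le-R\})$ with $\Z_2$-coefficients has a single generator. Let $\ell(L,a)$ be the infimum of the levels $c$ such that this generator is represented in $\{S(r,\cdot)\le c\}$. By (G2), this min-max value depends only on $(L,a)$ and $r$. It is the value at $r$ of the \emph{graph selector} \cite{Cha,PPS}. The following is a standard consequence, adapted to arcs.

\begin{prop}\label{selector}
Let $0<r<1$. There is a real function $\ell$ on the set of admissible arcs with the following property. For every family $c_\tau=(p(\tau,\cdot),s(\tau,\cdot))$, $\tau_0\le\tau\le\tau_1$, of admissible arcs,
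\[
\ell(c_{\tau_1})-\ell(c_{\tau_0})\le-\int_{\tau_0}^{\tau_1}\min\{w(\tau,z)\mid s(\tau,z)=r\}\,\dd\tau,\qquad
w(\tau,z)=\int_z^1(p_\tau s_z-p_zs_\tau)\,\dd z' .
\]
\end{prop}

\begin{proof}
Let $S^1=\R/2\Z$, and fix $\chi\in C_c^\infty(1,2)$ with $\int\chi=1$. We close an admissible arc $c$ by the graph $p=-\chi(s)\int_cp\,\dd s$ over $[1,2]$. The result is an embedded curve $L\subset T^*S^1$ on which $p\,\dd s$ is exact. Let $a$ be the primitive that vanishes at the end $(p,s)=(0,1)$ of $c$.

A family of admissible arcs gives an isotopy of exact embedded curves, which extends to a Hamiltonian isotopy. Every admissible arc is isotopic to the straight one. Thus we may set $\ell(c)=\ell(L,a)$.

Let $S(\tau,s,\xi)$ be generating functions for the family. On the arcs, $a(\tau,z)=-\int_z^1p\,s_z\,\dd z'$. Differentiating the identity $S=a$ along the set $\{\partial_\xi S=0\}$ and integrating by parts, we obtain
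\[
\partial_\tau S=\partial_\tau a-p\,s_\tau=-w .
\]
The critical points of $S_\tau=S(\tau,r,\cdot)$ correspond to the points of $c_\tau$ with $s=r$. The function $\tau\mapsto\ell(c_\tau)$ is Lipschitz because $\partial_\tau S$ is bounded.

Fix $\tau_*$, and let $m$ be larger than the maximum of $-w(\tau_*,\cdot)$ over these points. Away from any neighborhood of its critical set, $|\nabla_\xi S_{\tau_*}|$ is bounded below. Hence, for large $C$ and all $\tau$ near $\tau_*$,
\[
\partial_\tau S_\tau-C|\nabla_\xi S_\tau|^2\le m\qquad\text{on }\R^N .
\]
For such $\tau\ge\tau_*$, the flow of $-C\nabla_\xi S_\tau$ starting at time $\tau_*$ maps $\{S_{\tau_*}\le c\}$ into $\{S_\tau\le c+m(\tau-\tau_*)\}$ for every $c$, and it preserves the generator. Thus $\ell(c_\tau)\le\ell(c_{\tau_*})+m(\tau-\tau_*)$. This bounds the upper right derivative of $\ell(c_\tau)$, and we integrate.
\end{proof}

\subsection{The flux bound}

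\begin{lem}\label{annulus}
Let $\Sigma$ be as in Proposition \ref{straight}, and let $0<r<1$. Then
\[
\int_\Sigma|\beta|\ \ge\ 2\int_0^q\inf_{x\in\R}h(x,y,r)\,\dd y-\int_0^qh(0,y,0)\,\dd y .
\]
\end{lem}

\begin{proof}
Let $\Gamma$ be a sweep. In the coordinates $(p,s)$, its arcs form a closed chain of families of admissible arcs. Let $w$ be as in Proposition \ref{selector}. By \eqref{darboux},
\begin{equation}\label{partial}
\int_z^1\beta(\Gamma_\tau,\Gamma_z)\,\dd z'=y'(\tau)\,h(\Gamma(\tau,z))-w(\tau,z).
\end{equation}
For $z=0$, we have $w(\tau,0)=\frac{\dd}{\dd\tau}\int_{c_\tau}p\,\dd s$, whose integral around the chain is zero. Hence
\[
\int_\Gamma\beta=\int_0^qh(0,y,0)\,\dd y .
\]
Next, for each $\tau$ we choose $z$ to minimize $w(\tau,\cdot)$ on $\{s=r\}$. Since $y'\ge0$, \eqref{partial} gives
\[
\int_0^1\big(\beta(\Gamma_\tau,\Gamma_z)\big)_+\dd z\ \ge\ y'(\tau)\inf_xh(x,y(\tau),r)-\min_{s=r}w(\tau,\cdot).
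\]
The chain is closed, so Proposition \ref{selector} shows that the integral of $-\min_{s=r}w$ around it is non-negative. Therefore $\int_\Gamma\beta_+\ge\int_0^q\inf_xh(x,y,r)\,\dd y$. The assertion follows from $|\beta|=2\beta_+-\beta$ and Proposition \ref{straight}.
\end{proof}

\section{Continuity of least fluxes}

We return to the shell $M$. We first bound the least flux in terms of the flux through one torus, under a normalization on that torus. We then arrange the normalization by a change of the radial coordinate.

\subsection{A leaking torus}

\begin{lem}\label{leak}
Let $B$ be braided, and let $0<r<1$. Assume that $\int_\T B^s(x,y,r)\,\dd x=0$ for all $y$. Then, for all $\rho\in\R$,
\begin{equation}\label{leakineq}
\WW_\rho[B]\ \ge\ \int_{\{s>r\}}(B^x-\rho B^y)\,\dd X-\int_{\T^2}|B^s(x,y,r)|\,\dd x\,\dd y .
\end{equation}
\end{lem}

\begin{proof}
Fix $\varphi\in\mathcal D$ and set $\tilde B=\varphi_*B$. We show that $F_\rho[\tilde B]$ is at least the right-hand side. Both are continuous in $\rho$, so we may assume that $\rho=j/q$ with integers $j$ and $q\ge1$.

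The quotient of $\R^2\times[0,1]$ by the translation $(x,y)\mapsto(x+j,y+q)$ covers $M$. The coordinates $(\hat x,y,s)$ with $\hat x=x-\rho y$ identify it with $\hat M$. The lift of $\beta$ has the components $(B^x-\rho B^y,B^y,B^s)$ and satisfies the assumptions of Section 3. The region $\{0\le\hat x<1\}$ covers $M$ exactly $q$ times.

The map $\varphi$ lifts to a diffeomorphism $\hat\varphi$ of $\hat M$ isotopic to the identity. Set $\Sigma_\xi=\hat\varphi^{-1}(\{\hat x=\xi\})$ and $\Phi_\rho=\int_M(B^x-\rho B^y)\,\dd X$. By Proposition \ref{inv},
\begin{equation}\label{coarea}
\frac1q\int_0^1\Big(\int_{\Sigma_\xi}|\beta|\Big)\dd\xi=\int_M|\tilde B^x-\rho\tilde B^y|\,\dd X=2F_\rho[\tilde B]-\Phi_\rho .
\end{equation}
The flux of $\beta$ through $\{\hat x=\xi\}$ is independent of $\xi$. Hence $\int_0^qh(0,y,0)\,\dd y=q\Phi_\rho$. Lemma \ref{annulus} and \eqref{coarea} now give
\[
F_\rho[\tilde B]\ge\frac1q\int_0^q\inf_{\hat x}h(\hat x,y,r)\,\dd y .
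\]
Since $\partial_{\hat x}h=B^s$, the assumption makes $h(\cdot,y,r)$ periodic. Therefore
\[
\inf_{\hat x}h(\hat x,y,r)\ge\int_0^1h(\hat x,y,r)\,\dd\hat x-\int_0^1|B^s|\big|_{s=r}\,\dd\hat x .
\]
We integrate in $y$. The term $\partial_yp$ in the definition of $h$ integrates to zero, and \eqref{leakineq} follows.
\end{proof}

\subsection{The flux coordinate}

\begin{proof}[Proof of Theorem \ref{T1}]
Lemma \ref{leak} applied to $U$ gives $\WW_{\iota(r)}[U]\ge\int_r^1(\iota(s)-\iota(r))\,\dd s=F_{\iota(r)}[U]$. Thus equality holds.

Let $B$ be braided and $\delta=\|B-U\|$. For $\rho\in\iota([0,1])$,
\[
0\le\WW_\rho[B]\le F_\rho[B]\le F_\rho[U]+C\delta .
\]
It remains to prove the lower bound. Since $\WW_\rho[B]\ge0$, we may assume that $\delta$ is small.

Let $\langle\cdot\rangle$ denote the average in $x$. The toroidal flux $\Phi^y=\int_0^1\langle B^y\rangle\,\dd s$ is independent of $y$ and satisfies $|\Phi^y-1|\le C\delta\le1/2$. We set
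\[
a(y,s)=\frac1{\Phi^y}\int_0^s\langle B^y\rangle(y,s')\,\dd s',\qquad\text{so that}\qquad
\partial_sa=\frac{\langle B^y\rangle}{\Phi^y}>0,\quad\partial_ya=-\frac{\langle B^s\rangle}{\Phi^y}.
\]
The map $k(x,y,s)=(x,y,a(y,s))$ belongs to $\mathcal D$. The field $\bar B=k_*B$ satisfies
\[
(\bar B^x,\bar B^y,\bar B^s)\circ k=\frac1{\partial_sa}\big(B^x,\ B^y,\ B^s\partial_sa+B^y\partial_ya\big).
\]
It is braided, and $\langle\bar B^s\rangle\equiv0$. Since $U^s=0$,
\begin{equation}\label{two}
\int_M|\bar B^s|\,\dd X\le\frac2{\Phi^y}\iint\langle|B^s|\rangle\langle B^y\rangle\,\dd y\,\dd s\le C\delta,
\qquad \int_M|a-s|\,\dd X\le C\delta .
\end{equation}
We apply Lemma \ref{leak} to $\bar B$ with $\rho=\iota(r)$ and use $\WW_\rho[\bar B]=\WW_\rho[B]$. This gives
\[
\WW_{\iota(r)}[B]\ge\int_{\{a>r\}}(B^x-\iota(r)B^y)\,\dd X-\int_{\T^2}|\bar B^s(x,y,r)|\,\dd x\,\dd y .
\]
In the first integral we replace $B$ by $U$, and then $\{a>r\}$ by $\{s>r\}$. We obtain
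\[
\big(\WW_{\iota(r)}[U]-\WW_{\iota(r)}[B]\big)_+\le C\delta+C\int_M|1_{\{a>r\}}-1_{\{s>r\}}|\,\dd X+\int_{\T^2}|\bar B^s(x,y,r)|\,\dd x\,\dd y .
\]
The integral over $r\in(0,1)$ of the difference of indicator functions is $|a-s|$. The assertion follows from \eqref{two}.
\end{proof}

\section{The variational principle}

We prove that the energy controls the distance to $U$ in terms of the helicity, the fluxes, and lower bounds for $F_\rho$. Throughout this section, $U$ is a sheared force-free field, $B\in L^2_\sigma$, $b=B-U$, and
\[
L_r[b]=\int_{\{s>r\}}(b^x-\iota(r)b^y)\,\dd X,\qquad0<r<1 .
\]

\subsection{First variations}

\begin{prop}\label{first}
With error terms that are linear functions of $\Phi[b]$,
\begin{align*}
E[B]-E[U]&=\int_0^1f(r)L_r[b]\,\dd r+\tfrac12\|b\|^2+O(|\Phi[b]|),\\
\HH[B]-\HH[U]&=2\int_0^1L_r[b]\,\dd r+\HH[b]+O(|\Phi[b]|).
\end{align*}
\end{prop}

\begin{proof}
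Let $\alpha$ be the $1$-form dual to $U$ in the Euclidean metric. The equation \eqref{ff} reads $\dd\alpha=f(s)(\iota\,\dd y\wedge\dd s+\dd s\wedge\dd x)$. Hence
\[
\alpha=\Big(c_1+\int_0^sf\,\dd r\Big)\dd x+\Big(c_2-\int_0^sf\iota\,\dd r\Big)\dd y+\dd\chi
\]
for constants $c_1,c_2$ and a smooth function $\chi$. The term $\dd\chi$ is orthogonal to $L^2_\sigma$. By Fubini's theorem,
\[
\int_\Omega U\cdot b\,\dd V=\int_0^1f(r)L_r[b]\,\dd r+(c_1,c_2)\cdot\Phi[b].
\]
This proves the first identity.

The part of $\HH[U+b]$ that is linear in $b$ is
\[
\int_M\Big(s\,b^x-b^y\int_0^s\iota\,\dd r\Big)\dd X+\int_M\Big(\iota\int_0^sb^y\,\dd s'-\int_0^sb^x\,\dd s'\Big)\dd X .
\]
The first integral is $\int_0^1L_r[b]\,\dd r$. After an integration by parts in $s$, the second equals the first plus $(-1,\int_0^1\iota\,\dd r)\cdot\Phi[b]$.
\end{proof}

\begin{prop}\label{rem}
The remainder $R_r=F_{\iota(r)}[B]-F_{\iota(r)}[U]-L_r[b]$ satisfies
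\[
R_r\ge0,\qquad\int_0^1R_r\,\dd r\le\frac\Lambda\omega\|b\|^2 .
\]
\end{prop}

\begin{proof}
For real numbers $Y\ne0$ and $Z$,
\[
0\le(Y+Z)_+-Y_+-1_{\{Y>0\}}Z\le(|Z|-|Y|)_+ .
\]
We take $Y=\iota(s)-\iota(r)$ and $Z=b^x-\iota(r)b^y$. Then $Y>0$ exactly when $s>r$. Moreover, $|Y|\ge\omega|s-r|$ and $|Z|\le m$, where $m=(\Lambda J)^{1/2}|b|$ is independent of $r$. Hence
\[
\int_0^1R_r\,\dd r\le\int_M\int_\R(m-\omega|s-r|)_+\,\dd r\,\dd X=\frac1\omega\int_Mm^2\,\dd X=\frac\Lambda\omega\|b\|^2 .\qedhere
\]
\end{proof}

\subsection{Coercivity}

\begin{lem}\label{coer}
Assume \eqref{cond}. There exist $c,C>0$ such that, for all $B\in L^2_\sigma$,
\[
c\|b\|^2\le E[B]-E[U]+C\Big(|\HH[B]-\HH[U]|+|\Phi[b]|+|\Phi[b]|^2+\int_0^1\big(F_{\iota(r)}[U]-F_{\iota(r)}[B]\big)_+\dd r\Big).
\]
\end{lem}

\begin{proof}
Let $\lambda$ be as in \eqref{cond}, so that $f-\lambda\ge0$. By Propositions \ref{first} and \ref{rem},
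\begin{align*}
E[B]-E[U]\ \ge\ &\frac12\|b\|^2-\frac\lambda2\HH[b]-\frac\Lambda\omega(\max f-\lambda)\|b\|^2+\frac\lambda2(\HH[B]-\HH[U])\\
&+\int_0^1(f(r)-\lambda)\big(F_{\iota(r)}[B]-F_{\iota(r)}[U]\big)\,\dd r-C|\Phi[b]| .
\end{align*}
Subtracting from $b$ the field with the constant components $(\Phi[b],0)$ gives a field with zero fluxes. Since $\HH$ is bounded and $|\Phi[b]|\le C\|b\|$,
\[
\lambda\HH[b]\le\kappa(\lambda)\|b\|^2+C|\Phi[b]|\,\|b\| .
\]
The assertion follows from \eqref{cond} and Young's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
A field $B$ that satisfies the constraints has $F_{\iota(r)}[B]\ge\WW_{\iota(r)}[B]\ge F_{\iota(r)}[U]$ by Theorem \ref{T1}. Lemma \ref{coer} gives $E[B]\ge E[U]+c\|B-U\|^2$.
\end{proof}

\section{Stability}

We combine the continuity of the least fluxes with the coercivity estimate. For planar fields, we replace the coercivity estimate by a rearrangement argument.

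\subsection{Sheared force-free fields}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\delta=\|B_0-U\|$. By Proposition \ref{inv},
\[
|\Phi[B(t)]-\Phi[U]|\le C\delta,\qquad|\HH[B(t)]-\HH[U]|\le C(\delta+\delta^2),\qquad F_\rho[B(t)]\ge\WW_\rho[B_0].
\]
The last inequality and Theorem \ref{T1} give
\begin{equation}\label{deficit}
\int_0^1\big(F_{\iota(r)}[U]-F_{\iota(r)}[B(t)]\big)_+\dd r\le C\delta .
\end{equation}
Thus Lemma \ref{coer} and the energy inequality imply
\[
E[u(t)]+c\|B(t)-U\|^2\le E[u_0]+E[B_0]-E[U]+C(\delta+\delta^2)\le E[u_0]+C(\delta+\delta^2).\qedhere
\]
\end{proof}

\begin{rem}
The proof never uses that the flow preserves volume. It shows that for every braided $B_0$, the relaxed energy $\inf_{\varphi\in\mathcal D}E[\varphi_*B_0]$ differs from $E[U]$ by at most $C(\delta+\delta^2)$, and that all near-minimizers are close to $U$ when $\delta$ is small.
\end{rem}

\subsection{Planar force-free fields}

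Let $\Omega$ and $U$ be as in Theorem \ref{T4}. We first reduce the helicity of an almost horizontal field to that of its horizontal average.

\begin{prop}\label{mean}
Let $B$ be a smooth field in the slab, and let $V(s)=\int_{\T^2}B\,\dd x\,\dd y$. Then $|\HH[B]-\HH[V]|\le C\|B^s\|\,\|B\|$.
\end{prop}

\begin{proof}
The component $B^s$ has zero mean on each horizontal torus. Let $g$ be the mean-zero solution of $(\partial_x^2+\partial_y^2)g=B^s$. It vanishes on the walls. The Hodge decomposition on $\T^2$ gives a mean-zero function $\psi$ with $\|\psi\|\le C\|B\|$ such that
\[
B-V=\nabla\times A,\qquad A=(-\partial_yg,\ \partial_xg,\ \psi).
\]
We compute $\HH[B]$ by Proposition \ref{inv}, using the sum of $A$ and the potential of $V$. The cross terms vanish upon horizontal averaging. Hence $\HH[B]-\HH[V]=\int A\cdot(B-V)\,\dd X$, and $\|(\partial_xg,\partial_yg)\|\le C\|B^s\|$ gives the assertion.
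\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Consider any sequence of frozen-field motions with braided initial fields such that $\|u_{0,n}\|+\|B_{0,n}-U\|\to0$. Let $(u_n,B_n)$ be their values at arbitrary times. It suffices to prove that a subsequence converges to $(0,U)$ in $L^2$. We have
\[
\limsup_{n\to\infty}\big(E[u_n]+E[B_n]\big)\le E[U]=\tfrac12,\qquad\Phi[B_n]\to\Phi[U],\qquad\HH[B_n]\to\HH[U].
\]
After a change of the coordinate $s$ and a multiplication by a constant, $U$ is sheared with $\iota=\tan\vartheta$. The functionals $F_\rho$ are unaffected by this change of coordinate. Set
\[
G_r[B]=\int_M(B\cdot U'(r))_+\,\dd X=\vartheta'(r)\cos\vartheta(r)\,F_{\tan\vartheta(r)}[B].
\]
As in \eqref{deficit}, Theorem \ref{T1} gives
\begin{equation}\label{Gdef}
\int_0^1(G_r[U]-G_r[B_n])_+\,\dd r\to0 .
\end{equation}

\emph{Step 1: the values of $B_n$.} For $v\in\R^3$ we set
\[
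N(v)=v\cdot U(0)+\int_0^1(v\cdot U'(r))_+\,\dd r .
\]
We claim that $N(v)\le|v|$, with equality exactly when $v=|v|U(r)$ for some $r$. Let $v_h$ be the horizontal part of $v$. The function $g(r)=v\cdot U(r)$ is a sinusoid of amplitude $|v_h|$ in the variable $\vartheta$, on an interval of length less than $\pi$. If $g$ has no strict interior minimum, then $N(v)=\max g$. Otherwise $N(v)=|v_h|+g(0)+g(1)$, and $g(0)+g(1)<0$. This proves the claim.

Since $N(U)\equiv1$,
\begin{align*}
E[B_n]-\frac12={}&\frac12\int_M(|B_n|-1)^2\,\dd X+\int_M\big(|B_n|-N(B_n)\big)\,\dd X\\
&+\int_0^1(G_r[B_n]-G_r[U])\,\dd r+\int_M(B_n-U)\cdot U(0)\,\dd X .
\end{align*}
The last term tends to zero because the fluxes converge. By the energy bound and \eqref{Gdef},
\[
u_n\to0\ \text{ and }\ |B_n|\to1\ \text{ in }L^2,\qquad|B_n|-N(B_n)\to0\ \text{ in }L^1,\qquad G_r[B_n]\to G_r[U]\ \text{ in }L^1(\dd r).
\]
A subsequence of $B_n$ thus generates a Young measure supported on the arc $\{U(r)\mid0\le r\le1\}$. In particular, $B_n^s\to0$ in $L^2$. We regard the Young measure as a family of probability measures in $r\in[0,1]$. Let $k_s$ be its average over $(x,y)$, and let $\bar k=\int_0^1k_s\,\dd s$.

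The convergence of $G_r$ shows that
\[
\int_0^1\big(\sin(\vartheta(r')-\theta)\big)_+\,\bar k(\dd r')=\int_0^1\big(\sin(\vartheta(r')-\theta)\big)_+\,\dd r',\qquad\vartheta(0)<\theta<\vartheta(1).
\]
Applying $\partial_\theta^2+1$, we find that $\bar k$ agrees with the Lebesgue measure on $(0,1)$. Both have mass one, so they are equal.

\emph{Step 2: their order.} The horizontal averages of $B_n$ converge weakly in $L^2(0,1)$ to $V(s)=\int U(r)\,k_s(\dd r)$. On functions of $s$ alone, the form \eqref{hel} is given by a compact operator and is weakly continuous. Proposition \ref{mean} therefore yields $\HH[V]=\HH[U]$. On the other hand,
\begin{align*}
\HH[V]&=\iint_{s'<s}\iint\sin(\vartheta(r)-\vartheta(r'))\,k_s(\dd r)\,k_{s'}(\dd r')\,\dd s\,\dd s'\\
&\le\frac12\iint|\sin(\vartheta(r)-\vartheta(r'))|\,\bar k(\dd r)\,\bar k(\dd r')=\HH[U].
\end{align*}
Equality forces $r\ge r'$ almost everywhere on $\{s>s'\}$. Thus $k_s(\dd r)\,\dd s$ is a monotone coupling of the Lebesgue measure with itself, and $k_s=\delta_s$ for a.e.\ $s$. The Young measure is therefore the Dirac mass at $U(s)$, so $B_n\to U$ in measure. Since $|B_n|\to1$ in $L^2$, the convergence holds in $L^2$.
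\end{proof}

\appendix

\section{Nonlinear force-free fields in hollow tori}

We construct fields that satisfy \eqref{cond}. In this appendix, $(r,\theta,z)$ are cylindrical coordinates and $\varrho=((r-R)^2+z^2)^{1/2}$.

\begin{prop}
Let $\Omega=\{1<\varrho<2\}\subset\R^3$ with $R$ sufficiently large, and let $g\in C^\infty(\R)$. For all sufficiently small $\varepsilon$, there is an axisymmetric force-free field in $\Omega$ with a flux function $\phi:\overline\Omega\to[0,1]$ onto $[0,1]$ and the factor $f=\varepsilon g'(\phi)$. After a normalization and possibly a reflection, this field is sheared and satisfies \eqref{cond}.
\end{prop}

\begin{proof}
Let $G=1+\varepsilon g$. The field $U=\nabla\times(\phi\nabla\theta)+G(\phi)\nabla\theta$ is force-free with $f=G'(\phi)$ if $\phi$ solves the Grad--Shafranov problem
\[
-(\partial_r^2-r^{-1}\partial_r+\partial_z^2)\phi=G(\phi)G'(\phi),\qquad\phi=0\ \text{ on }\{\varrho=1\},\qquad\phi=1\ \text{ on }\{\varrho=2\}.
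\]
For $\varepsilon=0$ the problem is linear. As $R\to\infty$, its solution $\phi_0$ converges to $\log\varrho/\log2$ in every $C^k$, in coordinates centered at $(R,0)$. The number of toroidal turns of a field line per poloidal turn is
\[
Q(c)=\frac{G(c)}{2\pi}\oint_{\{\phi=c\}}\frac{\dd l}{r|\nabla\phi|},
\]
and $RQ(c)\to4^c\log2$ in $C^1[0,1]$. We fix $R$ so large that $\phi_0$ has no critical points and $Q'>0$.

By the implicit function theorem and elliptic regularity, there are solutions $\phi_\varepsilon\to\phi_0$ in $C^\infty$ as $\varepsilon\to0$. They have the same two properties for small $\varepsilon$. Let $y=\theta/2\pi$. On each level curve of $\phi_\varepsilon$, let $x\in\T$ be proportional to the toroidal angle traversed by a field line, measured from the outer equatorial point. Let $s$ be the normalized toroidal flux. We choose the direction of $x$ so that the coordinates are positively oriented.

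Then $U^s=0$ and $U^x=\iota(s)U^y$ with $|\iota|=1/Q$. Axisymmetry and $\nabla\cdot U=0$ show that $U^y$ depends only on $s$, so it is constant by the choice of $s$. After dividing $U$ by this constant, and reflecting if $\iota'<0$, the field is sheared.

The coordinates converge smoothly as $\varepsilon\to0$, so $\Lambda/\omega$ stays bounded. With $\lambda=\min f$, both $\kappa(\lambda)$ and $\max f-\lambda$ are $O(\varepsilon)$. Thus \eqref{cond} holds for small $\varepsilon$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Abe} K. Abe, \emph{Stability of Chandrasekhar's nonlinear force-free fields}, arXiv:2206.00899.

\bibitem{BFV} R. Beekie, S. Friedlander, V. Vicol, \emph{On Moffatt's magnetic relaxation equations}, Comm. Math. Phys. 390 (2022).

\bibitem{BFKK} I. B. Bernstein, E. A. Frieman, M. D. Kruskal, R. M. Kulsrud, \emph{An energy principle for hydromagnetic stability problems}, Proc. Roy. Soc. London A 244 (1958).

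\bibitem{BD} A. Bhattacharjee, R. L. Dewar, \emph{Energy principle with global invariants}, Phys. Fluids 25 (1982).

\bibitem{Cha} M. Chaperon, \emph{Lois de conservation et g\'eom\'etrie symplectique}, C. R. Acad. Sci. Paris S\'er. I 312 (1991).

\bibitem{EPT} A. Enciso, D. Peralta-Salas, F. Torres de Lizaur, \emph{Helicity is the only integral invariant of volume-preserving transformations}, Proc. Natl. Acad. Sci. USA 113 (2016).

\bibitem{FL20} D. Faraco, S. Lindberg, \emph{Proof of Taylor's conjecture on magnetic helicity conservation}, Comm. Math. Phys. 373 (2020).

\bibitem{FH} M. H. Freedman, Z.-X. He, \emph{Divergence-free fields: energy and asymptotic crossing number}, Ann. of Math. 134 (1991).

\bibitem{GG} J.-M. Gambaudo, \'E. Ghys, \emph{Commutators and diffeomorphisms of surfaces}, Ergodic Theory Dynam. Systems 24 (2004).

\bibitem{GLT} J. G\'omez-Serrano, L. Liehr, M. A. Taylor, \emph{Counterexamples to Grad's conjecture}, arXiv:2609.24739.

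\bibitem{HN} M. G. Harrison, T. Neukirch, \emph{One-dimensional Vlasov--Maxwell equilibrium for the force-free Harris sheet}, Phys. Rev. Lett. 102 (2009).

\bibitem{Her} M. R. Herman, \emph{Sur les courbes invariantes par les diff\'eomorphismes de l'anneau}, Ast\'erisque 103--104 (1983).

\bibitem{HMRW} D. D. Holm, J. E. Marsden, T. Ratiu, A. Weinstein, \emph{Nonlinear stability of fluid and plasma equilibria}, Phys. Rep. 123 (1985).

\bibitem{KK} M. D. Kruskal, R. M. Kulsrud, \emph{Equilibrium of a magnetically confined plasma in a toroid}, Phys. Fluids 1 (1958).

\bibitem{Kud} E. A. Kudryavtseva, \emph{Helicity is the only invariant of incompressible flows whose derivative is continuous in the $C^1$ topology}, Math. Notes 99 (2016).

\bibitem{Lan} M. Landreman, \emph{Analytic toroidal 3D MHD equilibria and steady Euler flows with invariant surfaces}, arXiv:2609.26742.

\bibitem{Mof69} H. K. Moffatt, \emph{The degree of knottedness of tangled vortex lines}, J. Fluid Mech. 35 (1969).

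\bibitem{Mof85} H. K. Moffatt, \emph{Magnetostatic equilibria and analogous Euler flows of arbitrarily complex topology. Part 1}, J. Fluid Mech. 159 (1985).

\bibitem{MVZ} A. Monzner, N. Vichery, F. Zapolsky, \emph{Partial quasimorphisms and quasistates on cotangent bundles, and symplectic homogenization}, J. Mod. Dyn. 6 (2012).

\bibitem{PPS} G. P. Paternain, L. Polterovich, K. F. Siburg, \emph{Boundary rigidity for Lagrangian submanifolds, non-removable intersections, and Aubry--Mather theory}, Mosc. Math. J. 3 (2003).

\bibitem{PCRH} D. I. Pontin, S. Candelaresi, A. J. B. Russell, G. Hornig, \emph{Braided magnetic fields: equilibria, relaxation and heating}, Plasma Phys. Control. Fusion 58 (2016).

\bibitem{Rou} R. Roussarie, \emph{Plongements dans les vari\'et\'es feuillet\'ees et classification de feuilletages sans holonomie}, Publ. Math. IH\'ES 43 (1974).

\bibitem{SBKB} W. Sengupta, A. Bhattacharjee, T. J. Klotz, A. O. Brown, \emph{Exact force-free three-dimensional toroidal equilibria and the sawtooth $q(0)$ problem}, arXiv:2611.31603.

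\bibitem{Sik} J.-C. Sikorav, \emph{Probl\`emes d'intersections et de points fixes en g\'eom\'etrie hamiltonienne}, Comment. Math. Helv. 62 (1987).

\bibitem{Tak} F. Takens, \emph{A $C^1$ counterexample to Moser's twist theorem}, Indag. Math. 33 (1971).

\bibitem{Tay74} J. B. Taylor, \emph{Relaxation of toroidal plasma and generation of reverse magnetic fields}, Phys. Rev. Lett. 33 (1974).

\bibitem{The} D. Th\'eret, \emph{A complete proof of Viterbo's uniqueness theorem on generating functions}, Topology Appl. 96 (1999).

\bibitem{Vit92} C. Viterbo, \emph{Symplectic topology as the geometry of generating functions}, Math. Ann. 292 (1992).

\bibitem{Vit23} C. Viterbo, \emph{Symplectic homogenization}, J. \'Ec. polytech. Math. 10 (2023).

\bibitem{VMI} V. A. Vladimirov, H. K. Moffatt, K. I. Ilin, \emph{On general transformations and variational principles for the magnetohydrodynamics of ideal fluids. Part 3}, J. Plasma Phys. 57 (1997).

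\bibitem{W58} L. Woltjer, \emph{A theorem on force-free magnetic fields}, Proc. Natl. Acad. Sci. USA 44 (1958).

\bibitem{YHW} A. R. Yeates, G. Hornig, A. L. Wilmot-Smith, \emph{Topological constraints on magnetic relaxation}, Phys. Rev. Lett. 105 (2010).

\end{thebibliography}

\end{document}
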